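\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage{hyperref}

\def\R{\mathbb R}
\def\N{\mathbb N}
\def\G{\mathbb G}
\def\H{\mathbb H}
\def\L{\mathbb L}
\def\g{\mathfrak g}
\def\I{\mathcal I}
\def\PP{\mathcal P}
\def\CC{\mathbf C}
\def\RR{\mathbf R}
\def\jj{\mathbf j}
\def\a{\alpha}
\def\aa{\boldsymbol{\alpha}}
\def\eps{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}

\title{Loomis--Whitney inequalities on all Carnot groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-1.0cm}

{\bf Abstract.} We determine all exponents for which the Loomis--Whitney inequality for functions holds on an arbitrary Carnot group, and more generally for any finite family of one-parameter subgroups generating a simply connected nilpotent Lie group. The answer is given by a closed polytope, so no endpoint is lost. We also identify the best constant up to factors depending only on the dimension and the number of projections. On corank $1$ groups of homogeneous dimension $Q$ we improve the known explicit constant and locate the $(Q-1)$-th power of the best one within a factor of $3$. The main tool is a pointwise factorization of probability densities, obtained by Lagrange interpolation at weighted Fekete points.

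\section{Introduction}

\subsection{Loomis--Whitney inequalities}

Write $\hat x_j$ for the point $x\in\R^N$ with its $j$-th coordinate removed. The functional form of the inequality of Loomis and Whitney \cite{LW49} reads
\[
\int_{\R^N}\prod_{j=1}^N f_j(\hat x_j)\,dx\le\prod_{j=1}^N\|f_j\|_{N-1}.
\]
It belongs to the family of Brascamp--Lieb inequalities, whose range of validity was determined in \cite{BCCT08}.

On a Carnot group, the lines parallel to the axes are replaced by cosets of horizontal one-parameter subgroups, and the projections become nonlinear. The resulting inequality was proved on Heisenberg groups by F\"assler, Orponen and Pinamonti \cite{FOP20,FP22}, on corank $1$ groups and their products by Zhang \cite{Z24}, and on Reiter--Heisenberg groups by Mao and Zhang \cite{MZ26}. For Heisenberg group inequalities with fibers of higher dimension, see \cite{HS24,H26}. All these groups have step two, and the functional inequalities in \cite{FP22,Z24,MZ26} are built from an estimate for the Radon transform in the plane.

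The case of a general Carnot group was left open in \cite{Z24}. In this paper we settle it, for every step and for the whole range of exponents.

\subsection{Nilpotent groups and their projections}

Let $\G$ be a connected and simply connected nilpotent Lie group of dimension $N\ge2$. We identify $\G$ with its Lie algebra $\g$ through the exponential map. We fix a basis of $\g$, which gives a determinant and a Lebesgue measure $dx$; the latter is a Haar measure.

Let $X_1,\ldots,X_m$ be nonzero elements which generate $\g$. They need not be linearly independent. Put $\L_j:=\{e^{sX_j}:s\in\R\}$. The {\it $j$-th projection} is the quotient map $\pi_j:\G\to\G/\L_j$. It has a smooth section $\sigma_j$, and $\G/\L_j$ carries an invariant measure $dy$ such that
\begin{equation}\label{fub}
\int_\G F(x)\,dx=\int_{\G/\L_j}\int_\R F\big(\sigma_j(y)e^{uX_j}\big)\,du\,dy
\end{equation}
for all measurable $F\ge0$ (see \cite[Section 1.2]{CG90}). We denote all these measures by $|\cdot|$.

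The group is a {\it Carnot group} if $\g=\g_1\oplus\cdots\oplus\g_s$ with $[\g_1,\g_k]=\g_{k+1}$ and $\g_{s+1}=\{0\}$. Its {\it homogeneous dimension} is $Q:=\sum_k k\dim\g_k$. If the fixed basis is adapted to this splitting and $X_1,\ldots,X_m$ are its elements in $\g_1$, then $\G/\L_j$ is the hyperplane $\{x_j=0\}$ with Lebesgue measure. In this case $\pi_j$ is the projection used in \cite{FP22,Z24,MZ26}.

A {\it formal commutator} $w$ is either a letter $j\in\{1,\ldots,m\}$ or a bracket $[w',w'']$ of two formal commutators. Substituting $X_j$ for $j$ gives an element $X_w\in\g$. The vector $\deg w\in\N^m$ counts the occurrences of each letter, and the sum of its entries is the {\it length} of $w$. Commutators of length greater than $N$ vanish in $\g$. Let $\I$ be the finite set of $N$-tuples $I=(w_1,\ldots,w_N)$ of formal commutators of length at most $N$, and put
\[
\lambda_I:=|\det(X_{w_1},\ldots,X_{w_N})|,\qquad \deg I:=\sum_{i=1}^N\deg w_i .
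\]
For $r\in(0,\infty)^m$ and $b\in[0,\infty)^m$ we write $r^b:=\prod_jr_j^{b_j}$ and $|b|:=\sum_jb_j$. We define
\begin{gather*}
\PP:=\mathrm{conv}\{\deg I:\ \lambda_I\ne0\},\\
\Lambda(r):=\max_{I\in\I}\lambda_I\,r^{\deg I},\qquad
\Gamma(b):=\sup_{r\in(0,\infty)^m}\frac{r^b}{\Lambda(r)}.
\end{gather*}
The polytope $\PP$ is nonempty, and $N\le|b|\le N^2$ on $\PP$. Throughout, $\kappa\ge1$ denotes a constant depending only on $N$ and $m$, which may change from line to line.

\subsection{Main results}

\begin{theorem}\label{t1}
For $p_1,\ldots,p_m\in(0,\infty]$ the following assertions are equivalent.
\begin{enumerate}[(1)]
\item There is $\CC<\infty$ such that, for all non-negative measurable functions $f_j$ on $\G/\L_j$,
\begin{equation}\label{LW}
\int_\G\prod_{j=1}^m f_j(\pi_j(x))\,dx\le\CC\prod_{j=1}^m\|f_j\|_{p_j}.
\end{equation}
\item There is $\CC<\infty$ such that $|E|\le\CC\prod_{j=1}^m|\pi_j(E)|^{1/p_j}$ for all compact $E\subset\G$.
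\item There is $b\in\PP$ such that
\begin{equation}\label{pb}
\frac1{p_j}=\frac{b_j}{|b|-1},\qquad 1\le j\le m.
\end{equation}
\end{enumerate}
When they hold, the best constants in (1) and in (2) both satisfy
\begin{equation}\label{const}
\kappa^{-1}\,\Gamma(b)\le\CC^{|b|-1}\le\kappa\,\Gamma(b).
\end{equation}
\end{theorem}

\begin{corollary}\label{c1}
Let $\G$ be a Carnot group and let $X_1,\ldots,X_m$ be a basis of $\g_1$.
\begin{enumerate}[(i)]
\item Inequality \eqref{LW} holds if and only if $(Q-1)(1/p_1,\ldots,1/p_m)\in\PP$. In particular, it holds for at least one choice of exponents.
\item In step two, the elements of $\PP$ are the vectors $(1,\ldots,1)+v$, where $v$ lies in the convex hull of the degree sequences of those graphs on $\{1,\ldots,m\}$ whose edges $\{i,j\}$ give a basis $\{[X_i,X_j]\}$ of $\g_2$.
\item For all bases outside a proper algebraic subset of $\g_1^m$, inequality \eqref{LW} holds with $p_1=\cdots=p_m=m(Q-1)/Q$.
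\end{enumerate}
\end{corollary}

Part (iii) shows that the failure of equal exponents observed in \cite[Remark 4]{Z24} comes from the choice of basis and not from the group.

\begin{remark}\label{prior}
The set $\PP+[0,\infty)^m$ is the Newton polytope of Tao and Wright \cite{TW03} and Stovall \cite{S11}, who proved local estimates in its interior for general smooth projections. In the situation of Corollary \ref{c1}, all of $\PP$ lies on its boundary. There, estimates for sets in polynomial settings are due to Gressman \cite{G09} for two projections, and it is noted in \cite{S14} that his method extends to more projections. For $m=2$, the estimate for functions is covered by the endpoint theorem of Christ, Dendrinos, Stovall and Street \cite{CDSS20}. That paper also shows that its weighted estimate for polynomial flows can fail with more than two projections. Thus the new content of Theorem \ref{t1} is the inequality for functions, with the uniform bound \eqref{const}, when $m\ge3$. Our proof uses none of these results.
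\end{remark}

Our second result concerns explicit constants on the corank $1$ group $\H(d,\aa)=\R^{d+2n}\times\R$, where $\aa\in(0,\infty)^n$. Here $m=d+2n$ and $Q=d+2n+2$, and the nonzero brackets are $[X_{d+2k-1},X_{d+2k}]=\a_k\partial_t$. The projections are $\pi_j(x,t)=(\hat x_j,t)$ for $j\le d$, and
\[
\pi_j(x,t)=\Big(\hat x_j,\ t\pm\frac{\a_k}2x_{d+2k-1}x_{d+2k}\Big),
\]
with the sign $+$ for $j=d+2k-1$ and $-$ for $j=d+2k$. By Corollary \ref{c1}, the admissible exponents are exactly $p_j=(Q-1)/b_j$ with
\begin{equation}\label{simplex}
b_j=1\ \ (j\le d),\qquad b_{d+2k-1}=b_{d+2k}=1+\theta_k,\qquad\theta_k\ge0,\quad\sum_{k=1}^n\theta_k=1.
\end{equation}

\begin{theorem}\label{t2}
Let $\CC$ be the best constant in \eqref{LW} on $\H(d,\aa)$ for the exponents \eqref{simplex}, and put $\mu_k:=(1+\theta_k)/(2\theta_k)$. Then
\begin{equation}\label{two}
\sqrt{2\pi}\prod_{k}\big(\a_k\sqrt{\mu_k}\big)^{-\theta_k}\le\CC^{Q-1}\le\frac{\pi^2}2\prod_{k}\Big(\a_k\sqrt{\lfloor\mu_k\rfloor}\Big)^{-\theta_k},
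\end{equation}
where the products run over those $k$ with $\theta_k>0$. The upper bound is less than $3$ times the lower bound, and it is an equality when $n=1$.
\end{theorem}

\begin{remark}
The main theorem of \cite{Z24} is the case $\theta_k=1/n$. It gives $\CC^{Q-1}\le\|\RR\|_{3/2\to3}^3/\bar\a$, where $\RR$ is the planar Radon transform and $\bar\a$ is the geometric mean of the $\a_k$. As recalled in Subsection \ref{ss23}, $\|\RR\|_{3/2\to3}^3=\pi^2$. Theorem \ref{t2} divides this bound by $2\sqrt{\lceil n/2\rceil}$ and shows that $n^{-1/2}$ is the true order. For the Reiter--Heisenberg groups, the exponents of \cite{MZ26} likewise correspond to a single point of $\PP$.
\end{remark}

\subsection{Idea of the proof}

We show that every probability density $\rho$ on $\G$ satisfies $\rho\le\kappa\,\Gamma(b)\prod_jS_j^{b_j}$, where $S_j$ has integral at most $1$ on each fiber of $\pi_j$. H\"older's inequality then gives \eqref{LW}. The reduction of a multilinear inequality to such a factorization is familiar from Guth's work \cite{G10} and is studied in general in \cite{CHV23}.

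As in Christ's method of refinements \cite{C98,TW03}, we start from the map obtained by composing $N$ flows, and from the integral of $\rho$ against its Jacobian. We do not decompose $\rho$ into level sets. Instead, we extract a Taylor coefficient of the Jacobian one variable at a time, by Lagrange interpolation at nodes adapted to $\rho$. Each variable costs an integrable function, and each derivative costs a function of the form $|u-a|^{-1}$, which just fails to be integrable.

The group structure repairs this failure. If $X_j$ is central, no derivative in its direction is needed. Otherwise we can begin with the flows of $X_i,X_j,X_i$ for a suitable $i$. The Jacobian then vanishes when the second time is zero, and this turns one factor $|u-a|^{-1}$ into a Poisson kernel. A single such gain is enough.

For Theorem \ref{t2} we follow the entropy approach of \cite{CC09,Z24}. The improvement comes from conditioning on the differences of several copies of the central variable.

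\subsection{Structure of the paper}

Section \ref{s2} contains the interpolation lemma, the required facts on products of flows, and background on entropy. Theorem \ref{t1} and Corollary \ref{c1} are proved in Section \ref{s3}, and Theorem \ref{t2} in Section \ref{s4}. Section \ref{s5} treats Gagliardo--Nirenberg--Sobolev inequalities and bounded domains.

\section{Preliminaries}\label{s2}

\subsection{An interpolation lemma}

We call $u\mapsto|u-a|^{-1}$ a {\it pole} and $u\mapsto c/((u-a)^2+c^2)$ a {\it Poisson kernel}, where $a\in\R$ and $c>0$.

\begin{lemma}\label{lint}
Let $P(s,\tau)=\sum_{\beta=0}^Ds^\beta P_\beta(\tau)$ be a real polynomial on $\R\times\R^\ell$ with $P_D\not\equiv0$, and let $\omega:\R\times\R^\ell\to(0,\infty)$ be Borel. Put
\[
F(u):=\iint|P(v-u,\tau)|\,\omega(v,\tau)\,d\tau\,dv,\qquad
F_\beta(u):=\int|P_\beta(\tau)|\,\omega(u,\tau)\,d\tau,
\]
with no integration in $\tau$ if $\ell=0$. Suppose that $F<\infty$ almost everywhere. Then there are a function $K\ge0$ with $\int_\R K=D+1$, a sum $W$ of $D+1$ poles, and a sum $V$ of $D(D+1)/2$ Poisson kernels such that, almost everywhere,
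\begin{align}
F_\beta&\le2K\,W^\beta F&&\text{for }0\le\beta\le D,\label{i1}\\
F_\beta&\le4K\,W^{\beta-1}VF&&\text{for }1\le\beta\le D,\text{ if }P_0\equiv0.\label{i2}
\end{align}
If $\omega$ is jointly Borel in an additional parameter, then $K,W,V$ can be chosen jointly Borel as well.
\end{lemma}

\begin{proof}
Write $P(v-u,\tau)=\sum_{i=0}^Du^iq_i(v,\tau)$. Since $F$ is finite at $D+1$ points, every $q_i$ lies in $L^1(\omega\,d\tau\,dv)$. Hence $F$ is finite and continuous. It is positive because $\omega>0$, and $F(u)/|u|^D\to\|q_D\|_{L^1(\omega)}>0$ as $|u|\to\infty$. Therefore
\[
\Theta(u_0,\ldots,u_D):=\frac{\prod_{i<l}|u_i-u_l|}{\prod_iF(u_i)}
\]
is bounded and continuous. In a fixed enumeration of $\mathbb Q^{D+1}$, let $(u_0,\ldots,u_D)$ be the first tuple with $\Theta>\frac12\sup\Theta$. This choice is Borel in any parameter. Define
\[
L_i(u):=F(u_i)\prod_{l\ne i}\frac{u-u_l}{u_i-u_l}.
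\]
Replacing $u_i$ by $u$ multiplies $\Theta$ by $|L_i(u)|/F(u)$, so
\begin{equation}\label{fek}
|L_i(u)|\le2F(u),\qquad u\in\R.
\end{equation}

Lagrange interpolation in $u$ gives $P(v-u,\tau)=\sum_iP(v-u_i,\tau)L_i(u)/F(u_i)$. We differentiate $\beta$ times in $u$ and then set $v=u$. For $u$ different from the nodes, the result is
\begin{equation}\label{lag}
(-1)^\beta P_\beta(\tau)=\sum_{i=0}^D\frac{P(u-u_i,\tau)}{F(u_i)}\,L_i(u)\,e_{\beta,i}(u).
\end{equation}
Here $e_{\beta,i}$ is the elementary symmetric polynomial of degree $\beta$ in the variables $z_l:=(u-u_l)^{-1}$, $l\ne i$. Put
\[
W(u):=\sum_{l=0}^D|z_l|,\qquad K(u):=\sum_{i=0}^D\frac1{F(u_i)}\int|P(u-u_i,\tau)|\,\omega(u,\tau)\,d\tau.
\]
The definition of $F$ gives $\int K=D+1$. Since $|e_{\beta,i}|\le W^\beta$, integrating the absolute value of \eqref{lag} against $\omega(u,\tau)\,d\tau$ and using \eqref{fek} proves \eqref{i1}.

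For $i\ne l$, the quotient $R_{il}:=L_i/L_l$ is a nonconstant real M\"obius function with $R_{il}'/R_{il}=z_l-z_i$. If $R=(Au+B)/(A'u+B')$, then
\[
\frac{|R'|}{1+R^2}=\frac{|AB'-A'B|}{(Au+B)^2+(A'u+B')^2}.
\]
This is a Poisson kernel, and it is unchanged when $R$ is replaced by $1/R$. Put $V:=\sum_{i<l}|R_{il}'|/(1+R_{il}^2)$.

Now suppose that $P_0\equiv0$ and $\beta\ge1$. Given $u$, choose $l$ for which $|L_l(u)|$ is largest. The right-hand side of \eqref{lag} vanishes for $\beta=0$, so in \eqref{lag} we may replace $e_{\beta,i}$ by $e_{\beta,i}-e_{\beta,l}$. The term $i=l$ disappears. For $i\ne l$ we have $|e_{\beta,i}-e_{\beta,l}|\le|z_l-z_i|W^{\beta-1}$. Moreover $|R_{il}(u)|\le1$, so
\[
|L_i|\,|z_l-z_i|=|L_l|\,|R_{il}'|\le2F\cdot\frac{2|R_{il}'|}{1+R_{il}^2}\le4FV.
\]
Integrating as before proves \eqref{i2}.
\end{proof}

\begin{lemma}\label{lpois}
Let $0<\eta<1$. If $W$ is a sum of at most $M$ poles and $V$ is a sum of at most $M$ Poisson kernels, then $\int_\R W^{1-\eta}V^\eta$ is bounded in terms of $M$ and $\eta$.
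\end{lemma}

\begin{proof}
By subadditivity of the powers we may take $M=1$. An affine change of variable turns the integral into $\int|s-a|^{\eta-1}(1+s^2)^{-\eta}ds$. Both factors are symmetric decreasing functions, of $s-a$ and of $s$ respectively. The integrand is therefore at most $\psi(s)+\psi(s-a)$, where $\psi(s)=|s|^{\eta-1}(1+s^2)^{-\eta}$ is integrable.
\end{proof}

\subsection{Products of flows}\label{ss22}

For $Y=(Y_1,\ldots,Y_m)\in\g^m$ and a word $\jj=(j_1,\ldots,j_k)$ in the letters $1,\ldots,m$, put
\[
\Phi_\jj(t):=e^{t_1Y_{j_1}}\cdots e^{t_kY_{j_k}},\qquad t\in\R^k.
\]
By the Baker--Campbell--Hausdorff formula, this is a polynomial map of degree at most $N$. For words of length $N$ we write
\[
\det D\Phi_\jj(t)=\sum_{\beta\in\N^N,\ |\beta|\le N^2}J_{\jj,\beta}(Y)\,t^\beta.
\]
Rescaling the variables shows that
\begin{equation}\label{scal}
J_{\jj,\beta}(r_1X_1,\ldots,r_mX_m)=J_{\jj,\beta}(X)\prod_{k=1}^Nr_{j_k}^{1+\beta_k}.
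\end{equation}
We say that $\jj$ is {\it folded at $j$} if it begins with $(i,j,i)$ for some $i$. In that case $\Phi_\jj$ depends on $t_1,t_3$ only through $t_1+t_3$ when $t_2=0$. Hence $\det D\Phi_\jj$ is divisible by $t_2$.

Given $r\in(0,\infty)^m$, put $Y_j=r_jX_j$. Following \cite{NSW85}, choose $I=(w_1,\ldots,w_N)$ attaining the maximum in $\Lambda(r)$. We call the coordinates with respect to the basis $Y_{w_1},\ldots,Y_{w_N}$ {\it adapted to $r$}. In these coordinates $dx$ is $\Lambda(r)$ times Lebesgue measure. By Cramer's rule and maximality, every $Y_w$ has all its coordinates in $[-1,1]$. In particular this holds for the vectors $Y_j$, and all structure constants lie in $[-1,1]$.

\begin{lemma}\label{lword}
For every $r\in(0,\infty)^m$ there is a set $A\subset\{1,\ldots,m\}$ with the following property. Put $Y_j=r_jX_j$, and call a pair $(\jj,\beta)$ good if
\[
|J_{\jj,\beta}(Y)|\ge\kappa^{-1}\Lambda(r)\qquad\text{and}\qquad j_k\in A\ \text{ whenever }\beta_k>0.
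\]
Then a good pair exists, and for each $j\in A$ there is a good pair whose word is folded at $j$.
\end{lemma}

\begin{proof}
We first find $A$ and the pairs with $J_{\jj,\beta}(Y)\ne0$ in place of the lower bound, for any generators $Y_1,\ldots,Y_m$ of any nilpotent Lie algebra $\g$ of dimension $N$.

Choose $B\subset\{1,\ldots,m\}$ such that $(Y_j)_{j\in B}$ is a basis of $\g$ modulo $[\g,\g]$. By nilpotency these vectors generate $\g$. Let $A$ be the set of $j\in B$ for which $Y_j$ is not central. We use only words with letters in $B$. If $j_k\notin A$, then $\Phi_\jj(t)=\Phi_\jj(t)|_{t_k=0}+t_kY_{j_k}$, so $D\Phi_\jj$ does not depend on $t_k$. Thus the condition on $\beta$ holds for every nonzero coefficient.

Call a word of length $k$ {\it immersive} if $D\Phi_\jj$ has rank $k$ at some point. An immersive word with $k<N$ can be extended to a longer one, by an argument going back to \cite{K74}. Indeed, $\Phi_\jj$ embeds some open set as a submanifold of dimension $k$. If all the left-invariant fields $Y_j$, $j\in B$, were everywhere tangent to it, their brackets would be too, which is impossible. So some $Y_j$ is not tangent at some point $\Phi_\jj(t)$, and the word $(\jj,j)$ has rank $k+1$ at $(t,0)$.

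One-letter words are immersive, so an immersive word of length $N$ exists. If $j\in A$, choose $i\in B$ with $[Y_j,Y_i]\ne0$. The partial derivatives of $\Phi_{(i,j,i)}$ at $(0,s,0)$, left-translated to the identity, are
\[
e^{-s\,\mathrm{ad}\,Y_j}Y_i,\qquad Y_j,\qquad Y_i.
\]
For small $s\ne0$, the first minus the third is a nonzero element of $[\g,\g]$, while $Y_i,Y_j$ are independent modulo $[\g,\g]$. Hence $(i,j,i)$ is immersive, and it extends to an immersive word of length $N$. This proves the qualitative statement.

To make it uniform, let $\mathcal K$ be the set of pairs consisting of
\begin{itemize}
\item a Lie bracket on $\R^N$ with structure constants in $[-1,1]$, for which all commutators of length greater than $N$ vanish, and
\item vectors $Y_1,\ldots,Y_m\in[-1,1]^N$ such that $(Y_{w_1},\ldots,Y_{w_N})$ is the standard basis for some $I\in\I$.
\end{itemize}
This set is compact, and each $J_{\jj,\beta}$ is a continuous function on it. At each point of $\mathcal K$ we have found a set $A$ and finitely many pairs with nonzero coefficients. The same set and pairs work in a neighborhood of that point, with a positive lower bound for the absolute values of the coefficients. A finite subcover gives a lower bound $\kappa^{-1}$ on all of $\mathcal K$. Finally, in coordinates adapted to $r$ our data form a point of $\mathcal K$, and returning to the fixed basis multiplies each $|J_{\jj,\beta}|$ by $\Lambda(r)$.
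\end{proof}

\subsection{Differential entropy}\label{ss23}

This subsection is needed only for Theorem \ref{t2}. For a random vector $\xi$ with density $f$ we write $h(\xi)=-\int f\ln f$, which is the opposite of the sign used in \cite{Z24}. We freely use the chain rule, the fact that conditioning does not increase entropy, and invariance under volume-preserving diffeomorphisms \cite[Chapter 8]{CT06}.

Let $(\xi,T)$ be a random vector in $\H(d,\aa)$ such that it and its projections have finite entropy. Since $(x,t)\mapsto(x_j,\pi_j(x,t))$ preserves volume,
\[
a_j:=h(\xi,T)-h(\pi_j(\xi,T))=h\big(\xi_j\,|\,\pi_j(\xi,T)\big).
\]
In this notation the duality theorem of Carlen and Cordero-Erausquin takes the following form.

\begin{proposition}[{\cite[Theorem 2.1]{CC09}, \cite[Theorems 5 and 6]{Z24}}]\label{pdual}
The best constant $\CC$ in \eqref{LW} for the exponents \eqref{simplex} satisfies
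\[
(Q-1)\ln\CC=\sup\Big\{\sum_{j}b_ja_j-h(\xi,T)\Big\}.
\]
The supremum may be taken over all $(\xi,T)$ as above, or only over those having a bounded density with bounded support.
\end{proposition}

Christ \cite{C14} and Drouot \cite{D14} proved that $f(z)=(1+|z|^2)^{-1}$ is an extremizer for $\RR:L^{3/2}(\R^2)\to L^3(\mathbb S^1\times\R)$, where $\mathbb S^1$ carries arc length. Here $\RR f(\sigma,s)=\pi(1+s^2)^{-1/2}$, so $\|\RR\|_{3/2\to3}^3=4\pi^4/(2\pi)^2=\pi^2$.

As in \cite{FP22}, inequality \eqref{LW} on $\H(0,1)$ is the dual form of the $L^{3/2}\to L^3$ bound for $\RR'f(x,v):=\int f(y,v+xy)\,dy$. Each line occurs twice in $\mathbb S^1\times\R$, and a change of variables gives $\|\RR f\|_3^3=2\|\RR'f\|_3^3$. After rescaling $t$, the best constant on $\H(0,\a)$ is therefore $(\pi^2/(2\a))^{1/3}$. By Proposition \ref{pdual},
\begin{equation}\label{H1}
2h\Big(U\,\Big|\,U',T+\frac\a2UU'\Big)+2h\Big(U'\,\Big|\,U,T-\frac\a2UU'\Big)\le h(U,U',T)+\ln\frac{\pi^2}{2\a}
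\end{equation}
whenever the entropies are finite, and the constant is optimal.

Finally we recall the inequality of Zamir and Feder \cite{ZF93}. If $T_1,\ldots,T_M$ are independent real random variables with the same finite entropy $h_0$ and $A$ is an $\ell\times M$ matrix of rank $\ell$, then $h(A(T_1,\ldots,T_M))\ge\ell h_0+\frac12\ln\det(AA^*)$. In particular,
\begin{equation}\label{ZF}
h(T_2-T_1,\ldots,T_M-T_1)\ge(M-1)h_0+\tfrac12\ln M.
\end{equation}

\section{Proof of Theorem \ref{t1}}\label{s3}

\subsection{Factorization of densities}

\begin{theorem}\label{tfac}
Let $\rho:\G\to(0,\infty)$ be Borel with $\int\rho=1$. Then there are Borel functions $S_1,\ldots,S_m:\G\to(0,\infty)$ such that
\begin{equation}\label{fib}
\int_\R S_j(xe^{sX_j})\,ds\le1,\qquad x\in\G,\ 1\le j\le m,
\end{equation}
and
\begin{equation}\label{fac}
\rho(x)\,\Lambda\Big(\frac1{S_1(x)},\ldots,\frac1{S_m(x)}\Big)\le\kappa\qquad\text{for almost every }x\in\G.
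\end{equation}
\end{theorem}

\begin{proof}
{\it Step 1: one coefficient of one Jacobian.} Take $Y=X$ in Subsection \ref{ss22}, and fix $(\jj,\beta)$ with $J_{\jj,\beta}(X)\ne0$. For $0\le k\le N$ let $P^k(t_{k+1},\ldots,t_N)$ be the coefficient of $t_1^{\beta_1}\cdots t_k^{\beta_k}$ in $\det D\Phi_\jj$. It is a nonzero polynomial. Define
\[
F^k(x):=\int_{\R^{N-k}}|P^k(t_{k+1},\ldots,t_N)|\,\rho\big(xe^{t_{k+1}X_{j_{k+1}}}\cdots e^{t_NX_{j_N}}\big)\,dt_{k+1}\cdots dt_N,
\]
so that $F^N=|J_{\jj,\beta}(X)|\,\rho$. By B\'ezout's theorem, each point has at most $N^N$ preimages under $\Phi_\jj$ at which the Jacobian is nonzero. The area formula and left invariance then give
\begin{equation}\label{F0}
F^0(x)\le N^N,\qquad x\in\G.
\end{equation}

Suppose that $F^{k-1}$ is finite almost everywhere, and let $j=j_k$. Write $x=\sigma_j(y)e^{uX_j}$ and $\tau=(t_{k+1},\ldots,t_N)$. For fixed $y$, consider Lemma \ref{lint} with $P=P^{k-1}$ and
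\[
\omega(v,\tau)=\rho\big(\sigma_j(y)e^{vX_j}e^{t_{k+1}X_{j_{k+1}}}\cdots e^{t_NX_{j_N}}\big).
\]
The substitution $v=u+t_k$ shows that $F(u)=F^{k-1}(x)$, and clearly $F_{\beta_k}(u)=F^k(x)$. By \eqref{fub}, the lemma applies for almost every $y$. It gives Borel functions $K^k,W^k,V^k$ on $\G$, which we set equal to zero on the exceptional fibers, such that
\begin{equation}\label{st1}
F^k\le2K^k(W^k)^{\beta_k}F^{k-1}\qquad\text{almost everywhere}.
\end{equation}
In particular $F^k$ is finite almost everywhere, so the construction continues up to $k=N$. If $\jj$ is folded, then $P^1$ is divisible by $t_2$. Hence $\beta_2\ge1$, and we also have
\begin{equation}\label{st2}
F^2\le4K^2(W^2)^{\beta_2-1}V^2F^1\qquad\text{almost everywhere}.
\end{equation}
(The superscripts on $F,P,K,W,V$ are indices.)

\medskip
{\it Step 2: definition of $S_j$.} Let $K_j,W_j,V_j$ be the sums of the functions $K^k,W^k,V^k$ over all triples $(\jj,\beta,k)$ from Step 1 with $j_k=j$. To make $W_j$ and $V_j$ positive, we add to them $|u|^{-1}$ and $(1+u^2)^{-1}$ respectively, where $x=\sigma_j(y)e^{uX_j}$. On every fiber of $\pi_j$, the function $K_j$ has integral at most $\kappa$, while $W_j$ and $V_j$ are sums of at most $\kappa$ poles and Poisson kernels respectively.

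Put $\eps_j:=\min\{1,V_j/W_j\}$. Combining \eqref{F0}--\eqref{st2}, we obtain for almost every $x$ and all $(\jj,\beta)$
\begin{equation}\label{coef}
\rho\,|J_{\jj,\beta}(X)|\le\kappa\,\eps_\jj\prod_{k=1}^NK_{j_k}W_{j_k}^{\beta_k},\qquad
\eps_\jj:=\begin{cases}\eps_j&\text{if $\jj$ is folded at $j$},\\ 1&\text{if $\jj$ is not folded}.\end{cases}
\end{equation}
With $\eta:=N^{-2}$, define
\[
S_j:=K_j+\eps_j^\eta\,W_j\le K_j+W_j^{1-\eta}V_j^\eta.
\]
By Lemma \ref{lpois}, $S_j$ has integral at most $\kappa$ on every fiber of $\pi_j$. It is positive and finite outside a set which is null on each fiber, and on that set we redefine it to be $1$.

\medskip
{\it Step 3: the pointwise bound.} Fix $x$ outside the null sets above, and put $r_j=1/S_j(x)$ and $Y_j=r_jX_j$. At $x$ we have $r_jK_j\le1$ and $r_jW_j\le\eps_j^{-\eta}$. Thus \eqref{scal} and \eqref{coef} give
\[
\rho(x)\,|J_{\jj,\beta}(Y)|\le\kappa\,\eps_\jj\prod_{k=1}^N\eps_{j_k}^{-\eta\beta_k}.
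\]
Let $A$ be the set given by Lemma \ref{lword} for this $r$. If $A$ is empty, a good pair has $\beta=0$, and so $\rho(x)\Lambda(r)\le\kappa$. Otherwise, choose $j\in A$ for which $\eps_j(x)$ is smallest, and take a good pair whose word is folded at $j$. Since $j_k\in A$ whenever $\beta_k>0$, and $\eta|\beta|\le1$, we get
\[
\rho(x)\,\Lambda(r)\le\kappa\,\eps_j^{1-\eta|\beta|}\le\kappa.
\]
Finally, dividing each $S_j$ by a suitable $\kappa$ gives \eqref{fib}, and multiplies the left-hand side of \eqref{fac} by at most $\kappa^{N^2}$.
\end{proof}

\subsection{Proof that (3) implies (1)}\label{ss32}

Write $b\in\PP$ as a convex combination $\sum_I\gamma_I\deg I$ over tuples with $\lambda_I\ne0$. Then $\Lambda(r)\ge r^b\prod_I\lambda_I^{\gamma_I}$, so $\Gamma(b)<\infty$. Since $r^b\le\Gamma(b)\Lambda(r)$, Theorem \ref{tfac} yields
\begin{equation}\label{facb}
\rho\le\kappa\,\Gamma(b)\prod_{j=1}^mS_j^{b_j}\qquad\text{almost everywhere}.
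\end{equation}

We may assume that the $f_j$ are Borel with finite norms. If $b_j=0$, we bound $f_j$ by $\|f_j\|_\infty$ and omit the index $j$ from the products below. Let $\phi$ be a Borel function with $0\le\phi\le\prod_jf_j\circ\pi_j$ and $0<M:=\int\phi<\infty$. Apply \eqref{facb} to a positive probability density $\rho\ge\phi/(2M)$. By \eqref{pb},
\[
\phi=\phi^{1/|b|}\,\phi^{(|b|-1)/|b|}\le\big(2\kappa M\,\Gamma(b)\big)^{1/|b|}\prod_j\big(S_j\cdot f_j^{p_j}\circ\pi_j\big)^{b_j/|b|}.
\]
By \eqref{fub} and \eqref{fib}, $\int S_j\cdot f_j^{p_j}\circ\pi_j\le\|f_j\|_{p_j}^{p_j}$. H\"older's inequality therefore gives
\[
M^{|b|-1}\le2\kappa\,\Gamma(b)\prod_j\|f_j\|_{p_j}^{|b|-1}.
\]
Taking the supremum over $\phi$ proves (1) and the upper bound in \eqref{const}.

\subsection{Proof of the remaining implications}\label{ss33}

The choice $f_j=\chi_{\pi_j(E)}$ shows that (1) implies (2) with the same constant.

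Assume (2), and put $c=(1/p_1,\ldots,1/p_m)$. Given $r$, let $E_r$ be the cube $[-1,1]^N$ in coordinates adapted to $r$. Then $|E_r|=2^N\Lambda(r)$. By the Baker--Campbell--Hausdorff formula and the bounds in Subsection \ref{ss22}, the set
\[
E_r\cdot\{e^{sX_j}:0\le s\le r_j\}
\]
lies in $[-\kappa,\kappa]^N$. It meets each fiber over $\pi_j(E_r)$ in a set of length at least $r_j$. Thus \eqref{fub} gives $|\pi_j(E_r)|\le\kappa\Lambda(r)/r_j$, and (2) implies
\begin{equation}\label{test}
r^c\,\Lambda(r)^{1-|c|}\le\kappa^{|c|}\,\CC.
\end{equation}

Letting $r_1=\cdots=r_m\to\infty$ shows that $|c|>1$. Put $b:=c/(|c|-1)$. Then \eqref{pb} holds, and raising \eqref{test} to the power $|b|-1=1/(|c|-1)$ gives
\[
\Gamma(b)\le\kappa^{|b|}\,\CC^{|b|-1}<\infty.
\]
If $b\notin\PP$, there is $a\in\R^m$ with $a\cdot b>\max_{b'\in\PP}a\cdot b'$. Taking $r_j=R^{a_j}$ and $R\to\infty$ would then give $\Gamma(b)=\infty$. Hence $b\in\PP$, which is (3). Since $|b|\le N^2$, the lower bound in \eqref{const} follows too. This completes the proof of Theorem \ref{t1}. \qed

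\begin{proof}[Proof of Corollary \ref{c1}]
A commutator of length $k$ lies in $\g_k$. So a basis of commutators has exactly $\dim\g_k$ members of length $k$, and its members of length one are $X_1,\ldots,X_m$. Hence $|b|=Q$ on $\PP$, and (i) and (ii) follow.

For (iii), regard each $\det(X_{w_1},\ldots,X_{w_N})$ as a polynomial in $(X_1,\ldots,X_m)\in\g_1^m$. Let $\I_0$ be the set of $I$ for which it is not identically zero. This set is invariant under permutations of the letters. Outside the zero sets of these finitely many polynomials, $\PP$ is the convex hull of $\{\deg I:I\in\I_0\}$, so it is invariant under permutations of the coordinates. Averaging over the permutations gives $(Q/m,\ldots,Q/m)\in\PP$.
\end{proof}

\section{Proof of Theorem \ref{t2}}\label{s4}

\subsection{The upper bound}

Let $(\xi,T)$ have a bounded density with bounded support. Fix $k$, and write $U=\xi_{d+2k-1}$, $U'=\xi_{d+2k}$, $a=a_{d+2k-1}$ and $a'=a_{d+2k}$. Let $Z$ collect the other coordinates of $\xi$. The quantities
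\[
\iota:=h(U|U',Z)-a,\qquad\iota':=h(U'|U,Z)-a',\qquad\delta_k:=h(U,U'|Z)-a-a'
\]
satisfy $\iota,\iota'\ge0$ and $\iota+\iota'\le\delta_k$. We claim that for every integer $M\ge1$,
\begin{equation}\label{amp}
a_{d+2k-1}+a_{d+2k}\le h(T|\xi)+(2M-1)\delta_k+\ln\frac{\pi^2}{2\a_k\sqrt M}.
\end{equation}

Let $T_1,\ldots,T_M$ be conditionally independent copies of $T$ given $\xi$, and put
\[
\Delta:=(T_2-T_1,\ldots,T_M-T_1),\qquad T_i^\pm:=T_i\pm\frac{\a_k}2UU'.
\]
The vector $(\xi,T_1,\ldots,T_M)$ is bounded and has the finite entropy $h(\xi)+Mh(T|\xi)$. Each entropy below is a term in a chain rule expansion of this quantity, after a volume-preserving polynomial change of variables. All terms of such an expansion are bounded above, so all are finite.

We apply \eqref{H1} to the conditional law of $(U,U',T_1)$ given $(Z,\Delta)$, and average. Knowing $(T_1^\pm,\Delta)$ is the same as knowing $(T_1^\pm,\ldots,T_M^\pm)$, so
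\begin{multline}\label{cond}
2h(U|U',Z,T_1^+,\ldots,T_M^+)+2h(U'|U,Z,T_1^-,\ldots,T_M^-)\\
\le h(U,U',T_1|Z,\Delta)+\ln\frac{\pi^2}{2\a_k}.
\end{multline}
By the chain rule and subadditivity,
\begin{align*}
h(U|U',Z,T_1^+,\ldots,T_M^+)&=h(U|U',Z)+Mh(T|\xi)-h(T_1^+,\ldots,T_M^+|U',Z)\\
&\ge h(U|U',Z)-M\big[h(T_1^+|U',Z)-h(T|\xi)\big].
\end{align*}
For $M=1$ this is an equality with left-hand side $a$, so the square bracket equals $\iota$. The lower bound is thus $a-(M-1)\iota$. Treating $U'$ in the same way, we see that the left-hand side of \eqref{cond} is at least $2(a+a')-2(M-1)\delta_k$.

For the right-hand side, the chain rule and \eqref{ZF}, applied conditionally on $\xi$, give
\begin{align*}
h(U,U',T_1|Z,\Delta)&\le h(U,U'|Z)+h(T_1|\xi,\Delta)\\
&=h(U,U'|Z)+Mh(T|\xi)-h(\Delta|\xi)\\
&\le a+a'+\delta_k+h(T|\xi)-\tfrac12\ln M.
\end{align*}
This proves \eqref{amp}.

For each $k$ with $\theta_k>0$ take $M=\lfloor\mu_k\rfloor\ge1$, so that $\theta_k(2M-1)\le1$. Multiplying \eqref{amp} by $\theta_k$ and summing, we get
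\[
\sum_k\theta_k(a_{d+2k-1}+a_{d+2k})\le h(T|\xi)+\sum_{k=1}^n\delta_k+\sum_{\theta_k>0}\theta_k\ln\frac{\pi^2}{2\a_k\sqrt{\lfloor\mu_k\rfloor}}.
\]
Next, split $\xi$ into its first $d$ coordinates and the $n$ pairs. The entropy of $\xi$ is at least the sum of the entropies of these blocks, each conditioned on all the others. Hence
\[
\sum_{j=1}^{d+2n}a_j+\sum_{k=1}^n\delta_k\le h(\xi).
\]
Adding the last two inequalities and using Proposition \ref{pdual} gives the upper bound in \eqref{two}.

\subsection{The lower bound}

Let all coordinates of $(\xi,T)$ be independent centered Gaussians. We give $T$ and $\xi_1,\ldots,\xi_d$ variance $1$, and both members $U,U'$ of the $k$-th pair variance $s_k$. Then $a_j=h(\xi_j)$ for $j\le d$, while
\[
a_{d+2k-1}=a_{d+2k}=h(U)-\frac12\,\mathbb E\ln\Big(1+\frac{\a_k^2s_kU'^2}4\Big)\ge\frac12\ln(2\pi es_k)-\frac{\a_k^2s_k^2}8.
\]
Consequently
\[
\sum_jb_ja_j-h(\xi,T)\ge\frac12\ln(2\pi e)+\sum_{k=1}^n\Big(\theta_k\ln s_k-\frac{(1+\theta_k)\a_k^2s_k^2}4\Big).
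\]
Take $s_k=(\a_k\sqrt{\mu_k})^{-1}$ if $\theta_k>0$, and let $s_k\to0$ otherwise. The right-hand side tends to $\frac12\ln(2\pi)-\sum_{\theta_k>0}\theta_k\ln(\a_k\sqrt{\mu_k})$. By Proposition \ref{pdual}, this is the lower bound in \eqref{two}.

Since $\mu_k<2\lfloor\mu_k\rfloor$, the ratio of the two bounds is at most $\pi^{3/2}/2<3$. If $n=1$, take $(\xi_1,\ldots,\xi_d)$ standard Gaussian and independent of $(U,U',T)$. The expression in Proposition \ref{pdual} then reduces to the one on $\H(0,\a_1)$, whose supremum is $\ln(\pi^2/(2\a_1))$. This completes the proof of Theorem \ref{t2}. \qed

\section{Applications and generalizations}\label{s5}

\subsection{Gagliardo--Nirenberg--Sobolev inequalities}

The classical argument of Gagliardo and Nirenberg now applies directly on every group covered by Theorem \ref{t1}. We view $X_j$ as a left-invariant vector field.

\begin{corollary}
Let $b\in\PP$, and let $\CC$ be the corresponding constant in \eqref{LW}. For every compactly supported $C^1$ function $f$ on $\G$,
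\[
\|f\|_{\frac{|b|}{|b|-1}}\le\frac12\,\CC^{1-1/|b|}\prod_{j=1}^m\|X_jf\|_1^{b_j/|b|}.
\]
\end{corollary}

\begin{proof}
Put $g_j(y):=\frac12\int_\R|X_jf|(\sigma_j(y)e^{uX_j})\,du$. Then $|f|\le g_j\circ\pi_j$ and $\|g_j\|_1=\frac12\|X_jf\|_1$. Hence $|f|^{|b|/(|b|-1)}\le\prod_jg_j^{1/p_j}\circ\pi_j$, and it remains to apply \eqref{LW}.
\end{proof}

On a Carnot group with a basis of $\g_1$, this is a multiplicative form of the known embedding of the horizontal Sobolev space $W^{1,1}$ into $L^{Q/(Q-1)}$.

\subsection{Bounded domains}

For left-invariant fields on nilpotent groups, the local estimates of \cite{TW03,S11} extend to the entire boundary of the Newton polytope.

\begin{theorem}
Let $\Omega\subset\G$ be nonempty, open and bounded. Let $b\in[0,\infty)^m$ with $|b|>1$, and define $p_j$ by \eqref{pb}. Then \eqref{LW}, with the integral restricted to $\Omega$, holds with a finite constant if and only if $b\in\PP+[0,\infty)^m$.
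\end{theorem}

\begin{proof}
Suppose that $b_j\ge b_j'$ for all $j$, where $b'\in\PP$. The functions $\tilde S_j:=S_j+\chi_\Omega$ have uniformly bounded integrals on the fibers of $\pi_j$, because $\{s:e^{sX_j}\in\Omega^{-1}\Omega\}$ is bounded. They are at least $1$ on $\Omega$, so \eqref{facb} for $b'$ gives $\rho\le\kappa\,\Gamma(b')\prod_j\tilde S_j^{b_j}$ almost everywhere on $\Omega$. The argument of Subsection \ref{ss32} now applies to functions $\phi$ vanishing outside $\Omega$.

For the converse, we may assume after a left translation that $\Omega$ contains the identity. Then $E_r\subset\Omega$ for $r\in(0,r_0]^m$ if $r_0$ is small. As in Subsection \ref{ss33}, $r^b/\Lambda(r)$ is bounded for these $r$. If $b\notin\PP+[0,\infty)^m$, there is $a\in[0,\infty)^m$ with $a\cdot b<\min_{b'\in\PP}a\cdot b'$. Taking $r_j=r_0R^{-a_j}$ and $R\to\infty$ gives a contradiction.
\end{proof}

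\begin{remark}
Two questions are not settled here. The first is the exact value of the best constant on $\H(d,\aa)$ for $n\ge2$. The second, raised in \cite{HS24}, is the range of exponents when the $\L_j$ are replaced by subgroups of higher dimension.
\end{remark}

\end{document}
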